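# Reductive actions of complexity one on toric varieties, and all toric SL(2)-threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaifullin determined which affine SL₂-threefolds with a dense orbit are toric. We remove both hypotheses and classify all SL₂-actions on all toric threefolds. We also extend his divisibility criterion to all normal SL₂/F-embeddings. Both results follow from a theorem valid in every dimension: an action of a connected reductive group of complexity at most one on a toric variety is conjugate to an action that is linear in Cox coordinates. This fails in complexity three.

## 1. Introduction

The ground field $K$ is algebraically closed of characteristic zero, and toric varieties are normal. Let $G$ be a connected reductive group with Borel subgroup $B$. The *complexity* of a $G$-variety $X$ is $c(X)=\operatorname{trdeg}K(X)^B$. We write $V_n$ for the irreducible $SL_2$-module of dimension $n+1$.

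### Known results

Popov [Po] classified the non-homogeneous normal affine $SL_2$-threefolds with a dense orbit by a height $p/q\in(0,1]$ and the order $r$ of the general stabilizer. Gaifullin [Ga] proved that such a threefold is toric if and only if $q-p$ divides $r$. Other proofs are due to Batyrev–Haddad [BaH] and Arzhantsev–Liendo [AL].

Gaifullin's method is to linearize the action on the spectrum of the Cox ring. It was later applied to homogeneous toric varieties [AG] and to affine toric varieties with a dense $SL_n$-orbit [Me]. Vezier [Ve] studied the Cox rings of non-affine $SL_2/F$-embeddings. All this work assumes a dense orbit.

Without a dense orbit, linearization is known for:

- complete toric varieties [De, Cox];
- torus actions of complexity one on affine space [BB] and on affine toric varieties [BeH];
- semisimple groups acting on $\mathbb A^3$ [KP] and on $\mathbb A^4$ [Pa];
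- *horospherical* $SL_2$-actions on affine toric threefolds [AL], that is, those whose general stabilizer contains a maximal unipotent subgroup.

Kraft and Schwarz [KS] developed the theory of actions on affine space with one-dimensional quotient. They give several sufficient conditions for linearizability, but such actions are not linearizable in general [Sch].

### New results

We recall the Cox construction [Cox; CLS, §5.1]. Write a toric variety as $X=X'\times T_0$, where $T_0$ is a torus and $X'$ has no torus factor. Put $Y=\mathbb A^N\times T_0$, with coordinates $x_1,\dots,x_N$ indexed by the rays of the fan. The group $Q=\operatorname{Hom}(\operatorname{Cl}X,\mathbb G_m)$ acts diagonally on $\mathbb A^N$, and
$$X=\widehat X/\!/Q,\qquad \widehat X=Y\setminus\bigcup_j V(I_j),\qquad I_j=(x_i: i\in\Pi_j).$$
Here $\Pi_1,\dots,\Pi_s$ are the *primitive collections*: the minimal sets of rays not contained in a cone.

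Put two indices in the same *block* if their coordinates have the same $Q$-weight and they belong to the same sets $\Pi_j$. The group $\prod_{\text{blocks }b}GL_{|b|}\times T_0$ acts on $X$. Let $M_X$ be its image in $\operatorname{Aut}X$. An action on $X$ is *linear* if it factors through $M_X$. It is *linearizable* if it is isomorphic to a linear action on a toric variety.

**Theorem A.** *Let a connected reductive group $G$ act on a toric variety $X$. If $c(X)\le1$, or if $\mathcal O(X)^G=K$, then the action is conjugate in $\operatorname{Aut}X$ to a linear action.*

The case $\mathcal O(X)^G=K$ refines the argument of [Ga, AG]. The main new case is complexity one with nonconstant invariants. It extends the theorems of [BB] and [BeH] from tori to all connected reductive groups. In particular, every action of such a group on $\mathbb A^n$ of complexity at most one is conjugate to a representation.

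**Corollary.** *If a connected semisimple group $G$ acts with finite kernel on a toric variety of dimension at most $\operatorname{rk}G+2$, then the action is linearizable.*

For integers $a,b$, let $P_{a,b}$ be the complement of the zero section in the line bundle $\mathcal O(-a,-b)$ over $\mathbb P(V_1)\times\mathbb P(V_1)$. Define $P_a$ in the same way from $\mathcal O(-a)$ over $\mathbb P(V_2)$. Each of these $\mathbb G_m$-bundles has two ends, the zero section $(+)$ and the section at infinity $(-)$. An *elementary extension* is obtained by doing one of the following at each end $\varepsilon=\pm$:

- add nothing;
- add the section;
- add the section, and contract in it a nonempty set of factors of the base whose integers ($a$ or $b$) are nonzero of sign $\varepsilon$.

These are toric $SL_2$-threefolds. Their fans are given in §5.

**Theorem B.** *A normal threefold with a nontrivial $SL_2$-action is toric if and only if it is equivariantly isomorphic to one of the following:*

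1. *$\mathbb P(V_3)$, $\mathbb P(V_2)\times\mathbb P(V_1)$ or $\mathbb P(V_1)^3$;*
2. *an elementary extension of some $P_{a,b}$;*
3. *an elementary extension of some $P_a$;*
4. *a toric threefold on which $SL_2$ acts in the standard way on two Cox coordinates of one block, and trivially on the other coordinates and on $T_0$.*

*There is a dense orbit exactly in case 1 and in case 2 with $a\ne b$. The affine varieties in cases 1–3 are*
$$C_{a,b}=\operatorname{Spec}\bigoplus_{n\ge0}V_{na}\otimes V_{nb}\quad(a\ge b\ge1),\qquad V_2/\mu_a\quad(a\ge1).$$

In §6 we attach a *height* in $[-1,1]\cap\mathbb Q$ to each invariant prime divisor of a normal $SL_2$-threefold with a dense orbit. For affine threefolds it is Popov's height. Let $T\subset SL_2$ be the diagonal torus.

**Theorem C.** *Let $X$ be a normal $SL_2$-threefold with a dense orbit and general stabilizer of order $r$. Assume that $X$ is not one of the three varieties in Theorem B(1). Then $X$ is toric if and only if the following conditions hold:*

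- **(a)** *some nontrivial $\mathbb G_m$-action on $X$ commutes with $SL_2$;*
- **(b)** *no closed orbit is isomorphic to $SL_2/T$;*
- **(c)** *exactly one invariant prime divisor has height different from $1$, and if this height is $p/q$ in lowest terms with $q>0$, then $q-p$ divides $r$.*

Popov's threefolds satisfy (a), have exactly one invariant divisor, and satisfy (b) when the height is not $1$ [Kr, III.4]. So the affine case of Theorem C is Gaifullin's theorem.

**Theorem D.** *The toric fivefold $C_{1,1}\times\mathbb P^2$ has a non-linearizable $SL_2$-action of complexity three.*

We do not settle complexity two. That case contains the linearization problem for torus actions of complexity two on affine space, for which see [LP].

## 2. Actions with one-dimensional quotient

Let $L$ be a reductive group, not necessarily connected. We use Luna's slice theorem and the following two results.

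**Luna's fundamental lemma** [Lu]. Let $\varphi:Y\to Y'$ be a morphism of smooth affine $L$-varieties that is étale at a fixed point $o$. Then $\varphi/\!/L$ is étale at the image of $o$. Over a neighbourhood of that point of $Y/\!/L$, the map $Y\to Y'\times_{Y'/\!/L}Y/\!/L$ is an isomorphism.

**Fixed point theorem** ([KP] for quotient dimension $0$, [KS, Ch. II] for dimension $1$). An action of $L$ on $\mathbb A^N$ with $\dim\mathbb A^N/\!/L\le1$ has a fixed point.

The next lemma belongs to the Kraft–Schwarz theory. We include a proof for convenience.

**Lemma 1.** *Let $L$ act on $Y=\mathbb A^N$ with $K[Y]^L=K[t]$, and let $o$ be a fixed point with $t(o)=0$. Then the scheme-theoretic fibres $t^{-1}(c)$, $c\neq0$, are all $L$-isomorphic.*

*Proof.* By the Lefschetz principle we may take $K=\mathbb C$. Let $L/H_c$ be the closed orbit in $t^{-1}(c)$, and let $W_c$ be its slice module. Then $\mathbb C[W_c]^{H_c}=\mathbb C[f_c]$ with $f_c$ homogeneous. By the slice theorem, the preimage $Y_c$ of a suitable small disc around $c$ is isomorphic to $L\times^{H_c}\{|f_c|<\epsilon\}$. Hence $Y_c$ retracts onto $L/H_c$.

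If $W_c^{H_c}\ne0$, then $f_c$ is linear. In that case $t$ is equivariantly étale-locally trivial at $c$, and the fibre is a vector bundle over $L/H_c$. The other points $c$ form a finite set $\Sigma$, the complement of the principal Luna stratum. We must show that $\Sigma\subset\{0\}$.

Let $F$ be a general fibre and $L/H$ its closed orbit. Retract $\mathbb C$ onto small discs around the points of $\Sigma\cup\{0\}$, joined by arcs to a base point. Homotopy lifting and excision give, with coefficients in $\mathbb Z/2$,
$$H_*(Y,F)\cong\bigoplus_{c\in\Sigma\cup\{0\}}H_*(Y_c,F).$$
Both $Y$ and $Y_0$ are contractible. So the left side and the summand for $c=0$ have the same finite dimension, and all other summands vanish.

Suppose that $0\ne c\in\Sigma$. Then $L/H$ and $L/H_c$ have the same homology. Each is homotopy equivalent to a closed manifold whose real dimension is its complex dimension, so $\dim H=\dim H_c$. Hence the closed $H_c$-orbit in $\{f_c=1\}$ is finite, and $W_c^{H_c^\circ}\neq0$.

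This subspace is a line, because the quotient is a curve. The group $H_c$ acts on it by a character of finite order $m$, and $m>1$ because $c\in\Sigma$. Thus $f_c$ is the $m$-th power of a linear form, and $\operatorname{div}(t-c)$ is divisible by $m$.

It follows that $t-c=g^m$ for a polynomial $g$ on $Y$. This $g$ is semi-invariant and $g(o)\ne0$, so it is invariant. Then $g\in\mathbb C[t]$, contradicting $m>1$. ∎

## 3. Linearization compatible with coordinate subspaces

For non-affine $X$ it is not enough to linearize the action on $Y$. The new coordinates must also respect the ideals $I_j$.

Let $L=G_1\times\Gamma$, where $G_1$ is connected semisimple with Borel subgroup $B_1$, and $\Gamma$ is diagonalizable. Let $L$ act on $Y=\mathbb A^N\times T_2$, where $T_2$ is a torus and the projection to $T_2$ is invariant. Put $R=K[Y]$.

Suppose that the coordinates $x_i$ are eigenvectors of a subgroup $Q\subset\Gamma$, and that ideals $I_j=(x_i:i\in\Pi_j)$, $1\le j\le s$, are $L$-stable. Define blocks as in §1.

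**Proposition 2.** *Assume that $R^L=K$ or $\operatorname{trdeg}K(Y)^{B_1\times\Gamma}\le1$. Then there is a $Q$-equivariant $K[T_2]$-algebra automorphism $x_i\mapsto y_i$ of $R$ which preserves every $I_j$, and such that the $y_i$ of each block span an $L$-submodule.*

*Proof.* Put $A=R^L$. It is normal of dimension at most one. A normal affine curve dominated by $\mathbb A^N$ is an affine line, and $K[T_2]$ is algebraically closed in $R$. So there are three cases:

- (i) $T_2=1$ and $A=K$;
- (ii) $T_2=\mathbb G_m$ and $A=K[T_2]=K[t^{\pm1}]$;
- (iii) $T_2=1$ and $A=K[t]$.

**Step 1: an adapted basis of the cotangent space.** The intersection of $\mathbb A^N\times\{1\}$ with all the $V(I_j)$ is an $L$-stable affine space. Its quotient has dimension at most one, so it contains a fixed point $o$.

If $x_i(o)\neq0$, then $x_i$ is $Q$-invariant and $i$ lies in no $\Pi_j$. After a translation we may therefore assume that $x_i(o)=0$ for all $i$. Let $\mathfrak m\subset R$ be the ideal of $o$. Let $\overline W$ be the cotangent space of $\mathbb A^N\times\{1\}$ at $o$, with basis $\bar x_i$.

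Put $J(i)=\{j:i\in\Pi_j\}$. For $J\subset\{1,\dots,s\}$, the image of $\mathfrak m\cap\bigcap_{j\in J}I_j$ in $\overline W$ is the submodule
$$\overline W_J=\langle\bar x_i:J(i)\supset J\rangle .$$
Choose an $L$-stable complement $\overline E_J$ to $\sum_{J'\supsetneq J}\overline W_{J'}$ in $\overline W_J$. Let $\bar y_i$ be the projection of $\bar x_i$ to $\overline E_{J(i)}$.

By triangularity, the $\bar y_i$ form a basis of $\overline W$, and $\bar y_i$ has the same $Q$-weight as $x_i$. The $\bar y_i$ of a block span a $Q$-weight space of some $\overline E_J$, which is an $L$-submodule.

It now suffices to find an $L$-equivariant section $\sigma:\overline W\to\mathfrak m$ with two properties:

- (α) $\sigma(\overline W_{\{j\}})\subset I_j$ for all $j$;
- (β) $W=\sigma(\overline W)$ generates $R$ over $K[T_2]$.

Indeed, $y_i=\sigma(\bar y_i)$ are then coordinates. The ideal $(y_i:i\in\Pi_j)$ is contained in $I_j$, and the two are equal because they are primes of the same height.

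**Step 2: case (i).** Lift each $\overline E_J$ equivariantly to $\mathfrak m\cap\bigcap_{j\in J}I_j$. This gives (α).

For any equivariant section, the map $Y\to\operatorname{Spec}\operatorname{Sym}W$ is étale at $o$. Since $Y/\!/L$ is a point, Luna's lemma shows that the quotient of the target is a point and that the map is an isomorphism. This gives (β).

**Step 3: a canonical section in cases (ii) and (iii).** The field $K(Y)^{B_1\times\Gamma}$ is algebraic over $K(t)$. Since $G_1$ is connected, it fixes this field pointwise. Each element of the field has a multiple by a nonzero element of $A$ that is integral over $A$, and hence lies in $R^L=A$. Therefore
$$K(Y)^{B_1\times\Gamma}=K(t).$$
So any two highest weight vectors of the same weight in $R$ are proportional over $K(t)$.

Each isotypic component $R_\lambda$ is a finitely generated torsion-free module over the principal ideal domain $A$. Consequently, every nonzero isotypic component has the form
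$$R_\lambda=A\otimes E_\lambda,\qquad E_\lambda\subset R\ \text{ an irreducible submodule.}\tag{1}$$
For the trivial representation, written $\lambda=0$, take $E_0=K$. For $\lambda\ne0$ we have $R_\lambda\subset\mathfrak m$. In case (iii), normalize $t$ so that $t(o)=0$.

Let $W$ be the sum of those $E_\lambda$, $\lambda\neq0$, whose image in $\overline W$ is nonzero. In case (iii), add $Kt$ if the image of $t$ is nonzero. For $\lambda\ne0$ we have $(\mathfrak m\cap A)R_\lambda\subset\mathfrak m^2$. So (1) shows that $W\to\overline W$ is an isomorphism. Let $\sigma$ be its inverse.

We check (α). Suppose that $\lambda\neq0$ occurs in $\overline W_{\{j\}}$. Then $I_j$ contains $aE_\lambda$ for some $a\in A$ with $a(o)\ne0$. Since $I_j$ is prime and contained in $\mathfrak m$, it contains $E_\lambda$.

If the trivial representation occurs in $\overline W_{\{j\}}$, we are in case (iii). Then $I_j\cap A$ is a nonzero prime contained in $(t)$, so $t\in I_j$.

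**Step 4: property (β) in case (ii).** Each fibre $\mathbb A^N\times\{c\}$ has only constant invariants, so it has a fixed point. The ideal of $Y^L$ is therefore $I=\bigoplus_{\lambda\ne0}R_\lambda$, and $Y^L\cong\mathbb G_m$.

The conormal module $I/I^2$ is torsion-free over $A$. By (1), each $(I^2)_\lambda$ is thus either $0$ or $R_\lambda$. Hence $I/I^2=A\otimes W$.

So $W$ maps isomorphically to the cotangent space of every fibre at its fixed point. By Step 2, the map $Y\to W^*\times\mathbb G_m$ is an isomorphism on each fibre. It is therefore bijective, and hence an isomorphism.

**Step 5: property (β) in case (iii).** Put $S=\operatorname{Sym}W$, with its standard grading. The map $Y\to\operatorname{Spec}S$ is étale at $o$, so $S\subset R$.

By Luna's lemma, $S^L=K[f]$ with $f$ homogeneous in $S$, and after scaling $f\equiv t\pmod{t^2}$. Moreover,
$$S\otimes_{K[f]}K[t]_{(t)}\;\cong\; R\otimes_{K[t]}K[t]_{(t)}.$$
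Hence the same representations occur in $S$ and in $R$, and $S_\lambda=K[f]\otimes E'_\lambda$ for a homogeneous irreducible submodule $E'_\lambda$.

Comparing with (1), we get $E'_\lambda=u_\lambda E_\lambda$ with $u_\lambda\in K[t]$ and $u_\lambda(0)\ne0$. Normalize $u_\lambda(0)=1$. Note that $u_0=1$, that $u_\lambda=1$ if $E_\lambda\subset W$, and that $f=t$ if $t\in W$.

Fix $\lambda,\mu,\nu$. Because $S$ is graded, there are an integer $k\ge0$ and a map $m:E_\lambda\otimes E_\mu\to E_\nu$ such that
$$\big((u_\lambda e)(u_\mu e')\big)_\nu=f^k\,u_\nu\, m(e,e')\qquad(e\in E_\lambda,\ e'\in E_\mu).\tag{2}$$
Here the subscript denotes the $\nu$-isotypic part. If $m\neq0$, it follows that
$$(ee')_\nu=p(t)\,m(e,e'),\qquad p=\frac{f^ku_\nu}{u_\lambda u_\mu}.\tag{3}$$
By (1), $p$ is a polynomial. Its lowest term is $t^k$.

Consider the fibre algebra $R/(t-c)=\bigoplus_\lambda E_\lambda$. The product of its isotypic components of types $\lambda$ and $\mu$ has a nonzero $\nu$-part if and only if $p(c)\ne0$. This property is preserved by equivariant isomorphisms. By Lemma 1, it does not depend on $c\neq0$. So $p$ has no nonzero root, and $p=t^k$.

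Now (2) and (3) say that the linear bijection
$$S\to R,\qquad f^nu_\lambda e\mapsto t^ne\quad(e\in E_\lambda,\ n\ge0)$$
is an algebra homomorphism. It is the identity on $W$, so it is the inclusion $S\subset R$. Hence $S=R$. ∎

## 4. Proofs of Theorem A and the Corollary

**Lifting the action.** Replace $G$ by a finite cover $G_1\times Z$, with $G_1$ simply connected semisimple and $Z$ a torus. After a further finite cover of $Z$, the action lifts to $Y=\mathbb A^N\times T_0$ and commutes with $Q$. This is standard (compare [ADHL, §4.2.3]). We recall the argument, which also allows $T_0\neq1$.

Over the smooth locus of $X$, the map $\widehat X\to X$ is a $Q$-torsor. It is given by finitely many line bundles, some of them equipped with a trivialization of a power. Since $\operatorname{Pic}G=0$, these bundles can be $G$-linearized [KKLV]. The trivializations are semi-invariant by Rosenlicht's theorem. They become invariant after covering $Z$ and twisting the linearizations by characters.

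So $G$ acts on the torsor. Its complement has codimension at least two, so the action extends to $\widehat X$ and to $Y$. As $G$ is connected, it preserves each irreducible component $V(I_j)$ of $Y\setminus\widehat X$.

**Proof of Theorem A.** Units on $Y$ are semi-invariant. So the projection $\operatorname{pr}:Y\to T_0$ is equivariant for a homomorphism $\theta:Z\to T_0$. Write $T_0=T_1\times T_2$ with $T_1=\theta(Z)$, and put
$$\Gamma=\ker\theta\times Q,\qquad L=G_1\times\Gamma,\qquad Y'=\mathbb A^N\times\{1\}\times T_2 .$$
Then $Y=(G\times Q)\times^LY'$. Therefore $K[Y']^L=\mathcal O(X)^G$ and $K(Y')^{B_1\times\Gamma}=K(X)^B$.

Proposition 2 gives an $L$-equivariant map $y:Y'\to\mathbb A^N$, where $L$ acts on the target by block-diagonal matrices. Characters of $\Gamma$ extend to $Z\times Q$. So this representation extends to a block-diagonal representation of $G\times Q$, and $y$ extends uniquely to a $(G\times Q)$-equivariant map on $Y$.

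The map $(y,\operatorname{pr}):Y\to\mathbb A^N\times T_0$ is equivariant over the homogeneous space $T_1$. Over $1\in T_1$ it is an isomorphism preserving each $V(I_j)$, so the same holds over all of $T_1$. It commutes with the original $Q$-action. Hence it descends to an automorphism of $X$ that conjugates the action into $M_X$. ∎

**Proof of the Corollary.** We use the local structure theorem [Ti, §4]. It gives a parabolic subgroup $P=P_u\rtimes M\supset B$ and an $M$-stable subvariety $X_0$ such that $[M,M]$ acts trivially on $X_0$ and $P_u\times X_0\to X$ is an open embedding.

A simple factor of $G$ contained in $P$ would act trivially on $X$. So $G$ acts on $G/P$ with finite kernel, and $\dim P_u\ge\operatorname{rk}G$.

If $M$ acts nontrivially on $X_0$, general $B$-orbits have dimension at least $\operatorname{rk}G+1$. Then $c(X)\le1$, and Theorem A applies.

Otherwise $X$ has rank zero, so all $G$-orbits are complete [Ti, §§5, 10]. (For $SL_2$, this is the case where all orbits have dimension at most one.) Each orbit then meets $X^B$ in exactly one point. By Sumihiro's theorem, $X$ is covered by invariant open sets embedded in projectivized modules, so the stabilizer is locally constant on $X^B$.

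For each irreducible component $\Sigma$ of $X^B$, the set $G\Sigma$ is closed. Choose a component with $G\Sigma=X$, and let $P'$ be the stabilizer of its points. Then $G/P'\times\Sigma\to X$ is bijective, hence an isomorphism.

By Blanchard's lemma [BSU, §4.2], the action of the big torus descends along the proper projection $X\to\Sigma$. So $\Sigma$ is toric, and so is the fibre $G/P'$ over its open orbit. By Theorem A the action on $G/P'$ is linearizable, and hence so is the action on the product. ∎

## 5. Proof of Theorem B

**The fans.** In $\mathbb Z^3$ put $e=(0,0,1)$. The rays of $P_{a,b}$ form two groups,
$$U_1=\{(1,0,0),(-1,0,a)\},\qquad U_2=\{(0,1,0),(0,-1,b)\}.$$
The rays of $P_a$ form one group,
$$U_1=\{(1,0,0),(0,1,0),(-1,-1,a)\}.$$
The cones are spanned by the sets that omit at least one ray from each group. Their union is the graph of a piecewise linear function on $\mathbb Q^2$.

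Adding the section at the end $\varepsilon$ fills the region on the side of $\varepsilon e$, by joining these cones to $\varepsilon e$. Contracting a set of factors fills the same region without the ray $\varepsilon e$. Its maximal cones are spanned by all rays of the chosen groups, together with all but one ray of each remaining group.

In every case each group lies in a block, so $SL_2$ acts linearly. Thus all varieties in the list are toric.

**Completeness of the list.** Let $X$ be a toric threefold with a nontrivial $SL_2$-action. By the Corollary we may assume that the action is linear. Since $SL_2$ is simply connected, it acts on each block.

After changing bases within the blocks, the rays split into *groups* that span irreducible modules. There are groups $U_1,\dots,U_k$ with modules $V_{n_i}$, $n_i\ge1$, and $m$ singletons with trivial modules.

The torus $\widetilde S=\mathbb G_m^{k+m}\times T_0$, which scales each group, contains $Q$. The quotient of the big torus of $X$ by $S=\widetilde S/Q$ is the big torus of $\prod\mathbb P(V_{n_i})$. Hence
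$$n_1+\dots+n_k+\dim S=3 .$$
The sum of the primitive ray generators in any group lies in the cocharacter lattice $N_S$ of $S$. A group with sum zero lies in no cone, by strict convexity.

Every primitive collection is a union of groups. So $X$ is determined by its ray generators and the list of those unions of groups that lie in a cone.

*Suppose that $\sum n_i=1$.* This is case 4.

*Suppose that $\sum n_i=3$.* Then $N_S=0$. There are no singletons, and the primitive collections are exactly the $U_i$. So $X=\prod\mathbb P(V_{n_i})$, which is case 1.

*Suppose that $\sum n_i=2$.* Then $N_S=\mathbb Ze$. Modulo $e$, the groups $U_i$ are the rays of $\mathbb P^1\times\mathbb P^1$ or of $\mathbb P^2$. So in a suitable basis they are as displayed above, and each singleton is $\{e\}$ or $\{-e\}$.

Let $\mathcal I_\varepsilon$ be the set of groups that lie in a cone and whose sum is a positive multiple of $\varepsilon e$. The smallest cone containing such a group has $\varepsilon e$ in its relative interior. It is therefore the same cone for all members of $\mathcal I_\varepsilon$.

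Consequently, if $\varepsilon e$ spans a ray, then $\mathcal I_\varepsilon$ consists of that singleton alone. Otherwise $\mathcal I_\varepsilon$ is a possibly empty set of groups $U_i$ whose integers have sign $\varepsilon$.

No cone contains both $e$ and $-e$. So a union of groups lies in a cone exactly when all its groups belong to $\mathcal I_+$, or all belong to $\mathcal I_-$. These are precisely the data of an elementary extension, giving cases 2 and 3.

**The remaining assertions.** An elementary extension is affine exactly when all its rays lie in one cone. This means that the whole base is contracted at one end and nothing is added at the other. The result is $C_{a,b}$ or $V_2/\mu_a$.

In cases 3 and 4, all $SL_2$-orbits in $Y$ have dimension at most two, so there is no dense orbit in $X$. In case 1 there is a dense orbit, because $PGL_2$ is 3-transitive on $\mathbb P^1$.

For case 2, write the points of $P_{a,b}$ as classes $[x,y,w]$, with $x,y\in K^2\setminus\{0\}$ and $w\in K^*$, where
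$$[x,y,w]=[sx,\,s'y,\,s^{-a}s'^{-b}w]\qquad(s,s'\in K^*).$$
Put $\Delta=\det(x,y)$. If $a=b$, then $w\Delta^a$ is a nonconstant invariant rational function. If $a\neq b$, the point $[e_1,e_2,1]$ has stabilizer $\mu_{|a-b|}\subset T$, and its orbit is $\{\Delta\ne0\}$. ∎

## 6. Proof of Theorem C

### Heights

Let $G=SL_2$, with matrix coordinates $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$. Let $X\supset G/F$ be a normal embedding with $F$ finite, and let $D\subset X$ be an invariant prime divisor.

Extend $\operatorname{ord}_D$ to a $\mathbb Q$-valued valuation $v$ of $K(G)$. The finitely many extensions are permuted transitively by right translations by $F$. Each of them is invariant under left translations by $G$.

An invariant valuation is determined by its values on $B$-semi-invariants [LV]. For the lower triangular $B$, these are ratios of products of linear forms in $\alpha,\beta$. So $v$ is determined by its restriction to the plane $\langle\alpha,\beta\rangle$.

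On the nonzero vectors of this plane, $v$ takes at most two values. Call the smallest $\mu$ and the largest $\nu$. After a right translation, $v(\alpha)=v(\gamma)=\nu$ and $v(\beta)=v(\delta)=\mu$. The equation $\alpha\delta-\beta\gamma=1$ gives $\mu+\nu\le0$. Also $\mu<0$, because $v$ is nontrivial. Define
$$h(D)=-\nu/\mu\in[-1,1].$$
For $i>0$ we have $v(\alpha^i\beta^j)\ge0$ if and only if $j/i\le h(D)$. So $h(D)$ is Popov's height when $X$ is affine.

Suppose that $F\subset T$ and that $\operatorname{ord}_D$ is invariant under right translations by $T$. Then so is $v$. Hence $\{\mu,\nu\}=\{v(\alpha),v(\beta)\}$, and $\operatorname{ord}_D$ is determined by the pair $(v(\alpha),v(\beta))$ up to a positive factor.

### Necessity

By Theorem B, $X$ is an elementary extension of $P_{a,b}$ with $a\ne b$. Exchanging the factors and the ends if necessary, we may assume that $a\ge|b|$. Then $r=a-b>0$.

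Scaling $w$ commutes with $G$, which gives (a). On the open orbit, this action is right translation by $T/\mu_r$.

Points of $P_{a,b}$ with $\Delta=0$ are fixed by a nontrivial unipotent subgroup, and a contracted section is a point or $\mathbb P^1$. So an orbit $G/T$ occurs only as the complement of the diagonal in a section $\mathbb P^1\times\mathbb P^1$. It is not closed, which gives (b).

The rational functions $wx_1^r\Delta^b$ and $w^{-1}y_1^r\Delta^{-a}$ pull back to $\alpha^r$ and $\beta^r$ on $G$. Hence
$$(v(\alpha),v(\beta))=\begin{cases}\frac1r(b,-a)&\text{for the divisor }\Delta=0,\\[2pt] \pm\frac1r(1,-1)&\text{for the two sections.}\end{cases}\tag{4}$$
The sections have height $1$, and the remaining invariant divisor has height $b/a\neq1$. Write $(a,b)=l(q,p)$ with $l=\gcd(a,b)$. Then $r=l(q-p)$, which gives (c).

### Sufficiency

By (a), $N_G(F)/F$ contains a one-dimensional torus whose action extends to $X$. A torus normalizing a finite group centralizes it. So after conjugation $F=\mu_r\subset T$, and the right action of $T/F$ extends to $X$. It preserves every invariant prime divisor.

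Translating the base point by a Weyl element if necessary, we may assume that the divisor in (c) has $(v(\alpha),v(\beta))$ positively proportional to $(p,-q)$. Every other invariant divisor has its pair positively proportional to $\varepsilon(1,-1)$ for a sign $\varepsilon$. Let $\mathcal E\subset\{+,-\}$ be the set of signs that occur.

Put $(a,b)=\frac r{q-p}(q,p)$, which is a pair of integers by (c). Let $X_1$ be $P_{a,b}$ with the sections at the ends in $\mathcal E$ added. By (4), $X$ and $X_1$ have the same open orbit and the same boundary valuations. So they share a $(G\times T)$-stable open subset whose complements have codimension at least two.

Hence they have the same Cox ring, with spectrum
$$Y=\{(x,y,(z_\varepsilon)_{\varepsilon\in\mathcal E})\}=K^2\times K^2\times K^{\mathcal E}.$$
By [ADHL, §1.6], $X$ is a good quotient $\widehat X/\!/Q$ of an open set $\widehat X\subset Y$ whose complement has codimension at least two.

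Let $\widetilde S$ be the torus that scales $x$, $y$ and each $z_\varepsilon$. Then $\widetilde S/Q=T/F$. The group $G\times\widetilde S$ acts on $X$ and on its Cox sheaf, which is the direct image of the Cox sheaf of the common open subset. So $G\times\widetilde S$ preserves $\widehat X$.

Stratify $Y$ according to which of $x$, $y$ and the $z_\varepsilon$ vanish. It suffices to show that $\widehat X$ is a union of strata. For then the diagonal torus of $Y$ preserves $\widehat X$ and acts on $X$ with a dense orbit.

A stratum with $x=0$ or $y=0$ is a single $(G\times\widetilde S)$-orbit. Every other stratum consists of two orbits, given by $\Delta\ne0$ and $\Delta=0$. If $\widehat X$ contains the second, then it contains the first, by openness. We treat these strata in turn.

*All $z_\varepsilon$ are nonzero.* The orbit $\Delta=0$ has codimension one in $Y$, so it lies in $\widehat X$.

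*Both $z_+$ and $z_-$ vanish.* We claim that $\widehat X$ misses the whole subspace $z_+=z_-=0$. Otherwise it would contain the general point $(x,y,0,0)$. The group $Q$ contains the simultaneous scalings of $z_+$ and $z_-$. So $(x,y,z_+,z_-)$ and $(x,y,0,0)$ would have the same image in $X$. This is impossible, because the general fibres of $\widehat X\to X$ are single orbits.

*Exactly one $z_\varepsilon$ vanishes.* Suppose that $\widehat X$ misses the orbit $\Delta=0$. Then it misses its closure $\{z_\varepsilon=\Delta=0\}$. Together with the previous case, this shows that $\widehat X\cap\{z_\varepsilon=0\}$ is a single orbit.

Its image is a closed divisor of $X$ consisting of one $(G\times T)$-orbit. This must be the open orbit of the corresponding section of $X_1$, namely the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. So $X$ has a closed $G$-orbit isomorphic to $G/T$, contradicting (b). ∎

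## 7. Proof of Theorem D

The idea of using equivariant vector bundles is due to Schwarz [Sch]. Their construction as kernels follows Masuda and Petrie [MP].

Let $x,y\in K^2$ and $\Delta=\det(x,y)$. Let $\kappa$ be a symmetric bilinear form on $K^2$, and let $z\in K$. For $i=0,1$ put
$$Y_i=\{(x,y,\kappa,z):\ \kappa(x,y)=(1+i\Delta)\,z\}.$$
The group $SL_2$ acts naturally on $Y_i$. It commutes with the action of $Q=\mathbb G_m^2$ given by
$$(s,u)\cdot(x,y,\kappa,z)=(sx,s^{-1}y,u\kappa,uz).$$

The equation of $Y_1$ is linear in $(\kappa,z)$. Its coefficients are functions on $C_{1,1}=\mathbb A^4/\!/\mathbb G_m$. They have no common zero, because $\Delta=-1$ forces $x,y\neq0$. So the equation defines an $SL_2$-vector bundle $E$ of rank three on $C_{1,1}$.

Vector bundles on affine toric varieties are trivial [Gu]. Hence, as a variety,
$$X=\mathbb P(E)\cong C_{1,1}\times\mathbb P^2,$$
and $Y_1$ is the spectrum of its Cox ring. General $B$-orbits on $X$ have dimension two, so $c(X)=3$.

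Suppose that the action on $X$ is linearizable. The lift of an $SL_2$-action to the Cox ring is unique, since $SL_2$ has no nontrivial characters. So $Y_1$ is isomorphic to an $(SL_2\times Q)$-module. This module must be the tangent space at the unique fixed point, the origin. That tangent space is isomorphic to $Y_0$. We obtain an equivariant isomorphism $\psi:K[Y_0]\to K[Y_1]$ that respects the origins.

By classical invariant theory, $K[Y_i]^{SL_2}$ is generated by
$$\Delta,\qquad f=\kappa(x,x),\qquad g=\kappa(y,y),\qquad z,\qquad d=\det\kappa .$$
Their $Q$-weights are $(0,0)$, $(2,1)$, $(-2,1)$, $(0,1)$ and $(0,2)$. They satisfy
$$fg-(1+i\Delta)^2z^2=\Delta^2d.\tag{5}$$
The invariants of weight $(0,0)$ form the ring $K[\Delta]$. Those of weights $(2,1)$, $(-2,1)$ and $(0,1)$ form free $K[\Delta]$-modules generated by $f$, $g$ and $z$. Thus $\psi$ multiplies each of $\Delta,f,g,z$ by a nonzero constant.

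Apply $\psi$ to (5) with $i=0$. We find that $\Delta^2$ divides $fg-cz^2$ in $K[Y_1]$, for some constant $c$. By (5) with $i=1$, it follows that $\Delta^2$ divides $\big((1+\Delta)^2-c\big)z^2$.

Since $Y_1$ is a vector bundle over $\mathbb A^4$, the element $\Delta$ is prime in $K[Y_1]$. It does not divide $z$, because $Y_1$ has points with $x=y$ and $z=1$. So $\Delta^2$ divides $(1-c)+2\Delta+\Delta^2$, which is impossible. ∎
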